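\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cont}{cont}

\title{Affine type $A$ molecules are Kirillov--Reshetikhin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chmutov proved that the simple edges of a type $A$ molecule are those of a Kazhdan--Lusztig cell. This fails in affine type $A$, and we determine what replaces it. Take any $W$-graph of the affine symmetric group with nonnegative weights, finite or infinite. We prove that each of its molecules covers a component of the Kirillov--Reshetikhin dual equivalence graph of a unique multiset of rectangles, and that the covering is given by a subgroup of an explicit lattice. The molecule is a quotient of a Kazhdan--Lusztig molecule exactly when it has a vertex with at most one descent. The theorem holds for a wider class of graphs, in which the $W$-graph form is required only modulo $q$. For that class every graph on our list occurs.
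\end{abstract}
\maketitle

\section{Introduction}

A $W$-graph records the action of a Hecke algebra on a distinguished basis, the main examples being the Kazhdan--Lusztig bases \cite{KL}. Stembridge \cite{Ste} singled out the \emph{admissible} $W$-graphs, which are bipartite, edge-symmetric and have nonnegative integer weights. He proposed to study them through their \emph{molecules}. These are the pieces held together by \emph{simple} edges, the edges that run in both directions.

For symmetric groups the picture is complete. Chmutov \cite{Chm} showed that the simple edges of a molecule form one of Assaf's dual equivalence graphs \cite{Ass}, and so agree with those of a Kazhdan--Lusztig cell. Nguyen \cite{Ngu} then proved Stembridge's conjecture that every admissible cell is Kazhdan--Lusztig.

For the affine symmetric group, the literature treats particular molecules. Chmutov, Lewis and Pylyavskyy \cite{CLP} described the Kazhdan--Lusztig ones as coverings of graphs on tabloids. Kim and Pylyavskyy \cite{KP} constructed and characterized finite $W$-graphs on two-row tabloids, and Zhang \cite{Zha} classified the molecules of an affine fixed-point-free $W$-graph. McDonough, Pylyavskyy and Wang \cite{MPW} enlarged the family of tabloid graphs to the \emph{Kirillov--Reshetikhin dual equivalence graphs} $G_\bR$, indexed by sequences $\bR=(R_1,\dots,R_m)$ of rectangles. The literal analogue of Chmutov's theorem is false. In type $\widetilde A_3$, two vertices labelled $\{1,3\}$ and $\{0,2\}$ and joined by an edge form an admissible $W$-graph, which is not a quotient of a Kazhdan--Lusztig molecule.

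Here we treat arbitrary molecules of $W$-graphs of type $\widetilde A_{n-1}$, $n\geqslant3$. Each component $C$ of $G_\bR$ has an explicit covering $\widetilde C$ with deck group
\[
Q^0_\bR=\Bigl\{d\in\Z^m:\ \sum_j d_j=0,\ \ d_j=d_l\text{ whenever }R_j=R_l\Bigr\}.
\]
Theorem \ref{thm:main} says that \emph{every molecule is $\widetilde C/\Pi$ for a unique multiset of rectangles, component $C$ and subgroup $\Pi\leqslant Q^0_\bR$}. The $W$-graph may be infinite. Of Stembridge's conditions we keep only the bonding rule, which follows from nonnegativity of the weights.

The theorem cannot be obtained by applying Chmutov's result to each finite parabolic subgroup (Example \ref{ex:wild}). We argue as follows.
\begin{enumerate}
\item The vertices span a lattice over an order $\Lambda_n$ in the affine Hecke algebra. The simple edges can be read off from this lattice modulo $q$.
\item A simple module with such a lattice is a product of rectangular modules whose parameters have valuations in $[-1,1]$.
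\item Simple edges can be traversed backwards. This forces the parameters of valuation $\pm1$ to come in pairs, and then the reduction is Kirillov--Reshetikhin.
\item A spectral argument transfers the resulting identities to infinite graphs.
\end{enumerate}
Step (2) is modelled on Tadi\'c's classification of the unitary dual of $GL_n$ \cite{Tad86}, including his device of multiplying by Speh representations. It also uses derivatives \cite{BZ}, the cluster structure of \cite{HL}, and a divisibility argument from \cite{BFZ}. The answer is in the spirit of Kashiwara's conjecture that good modules are tensor products of Kirillov--Reshetikhin modules \cite{Kas}. Remark \ref{rmk:limits} says what we do not prove.

Section \ref{sec:mol} translates molecules into lattices. Section \ref{sec:kr} introduces the graphs $G_\bR$ and their modules. Section \ref{sec:bounded} carries out step (2), and Section \ref{sec:main} completes the proof.

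\section{Molecules and lattices}\label{sec:mol}

\subsection{Definitions}
Let $H_n$ be the extended affine Hecke algebra of $GL_n$ over $\C((q))$. It is generated by $T_i$, $i\in\Z/n$, and an invertible element $\pi$. The relations are the affine braid relations together with
\[
(T_i-q)(T_i+q^{-1})=0,\qquad \pi T_{i+1}=T_i\pi .
\]
(For $n=1$ there is only $\pi$.) The finite Hecke algebra $H_n^f$ is generated by $T_1,\dots,T_{n-1}$. Put
\[
\delta=q+q^{-1},\qquad b_i=\delta^{-1}(T_i+q^{-1}),\qquad c_i=\delta[b_i,b_{i+1}],
\]
where $c_i$ is used only for $n\geqslant3$. Let $\Lambda_n$ be the $\C[[q]]$-algebra generated by $\pi^{\pm1}$ and all $b_i,c_i$. Let $\Lambda_n^f$ be generated by $b_1,\dots,b_{n-1},c_1,\dots,c_{n-2}$. The \emph{letters} are the elements $\pi^{\pm1}$ and
\[
p_i=b_i,\quad e_i=1-b_i,\quad D_i=p_ie_{i+1}\,c_i\,e_ip_{i+1},\quad D_i^*=-e_ip_{i+1}\,c_i\,p_ie_{i+1}.
\]
A \emph{word} $w$ is a product of letters. Its \emph{reverse} $w^*$ is obtained by reversing their order and exchanging $\pi\leftrightarrow\pi^{-1}$ and $D_i\leftrightarrow D_i^*$.

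\begin{defn}
Let $n\geqslant3$, let $V$ be a set, and let $\tau:V\to2^{\Z/n}$. An \emph{asymptotic $W$-graph} is an action of the subalgebra generated by the $T_i$ on the $\C((q))$-space with basis $V$, such that modulo $q\,\C[[q]]V$
\[
b_ix\equiv x\quad\text{if } i\notin\tau(x),\qquad b_ix\equiv0\quad\text{if } i\in\tau(x).
\]
It is a \emph{$W$-graph} if there are weights $\mu(x,y)\in\C$, zero when $\tau(x)\subseteq\tau(y)$, with
\[
b_ix=x\quad\text{if } i\notin\tau(x),\qquad \delta b_ix=\sum_{y:\ i\notin\tau(y)}\mu(x,y)\,y\quad\text{if } i\in\tau(x).
\]
\end{defn}

The $b_i$ commute modulo $q$, so the $c_i$ preserve the lattice $\C[[q]]V$. On its reduction $\C V$, the letters $p_i$ and $e_i$ are coordinate projections. The letter $D_i$ maps the span of the vertices with $\tau\cap\{i,i+1\}=\{i\}$ to the span of those with $\tau\cap\{i,i+1\}=\{i+1\}$, and $D_i^*$ maps in the opposite direction. Both kill all other vertices. Expanding $c_i$ shows that their entries are the constant terms of the corresponding entries of $T_i+T_{i+1}$. In a $W$-graph these are the weights $\mu(x,y)$.

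\begin{defn}
The \emph{bonding rule} holds if $D_i$ and $D_i^*$ send each vertex of $\C V$ to a multiple of a vertex. In that case a \emph{simple edge} joins $x$ to $y$ whenever some $D_ix$ is a nonzero multiple of $y$. A \emph{molecule} is a connected component of the graph of simple edges, together with $\tau$.
\end{defn}

Thus we retain only what \cite{Chm} calls the simple part of a molecule.

\subsection{The finite Hecke algebra}
For $\lambda\vdash n$ let $S_\lambda$ be the Kazhdan--Lusztig cell module of $H_n^f$, and let $\cL_\lambda$ be the $\C[[q]]$-span of its basis. The basis consists of the standard tableaux of shape $\lambda$. The label $\tau$ is the descent set, and the simple edges are the dual Knuth moves, with weight $1$. The $S_\lambda$ are the simple $H_n^f$-modules \cite{KL}. We write $\lambda^t$ for the conjugate partition and $\cont(\lambda)$ for the sum of the contents of the cells.

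\begin{lemma}\label{lem:finite}
We have $\Lambda_n^f=\bigoplus_\lambda\End(\cL_\lambda)$. Modulo $q$, each matrix unit $E_{TU}$ is given by a word, whose reverse gives $E_{UT}$.
\end{lemma}
\begin{proof}
We use Vogan's generalized $\tau$-invariant \cite{Vog}. Let $T,U$ have shapes $\lambda,\nu$, and suppose that every word that kills $U$ modulo $q$ also kills $T$. Then the same sequences of dual Knuth moves apply to both, and lead to equal descent sets. Moving $T$ to the column superstandard tableau shows that $\nu^t$ dominates $\lambda^t$. By symmetry $\lambda=\nu$. So $U$ is moved to the same tableau as $T$, and $U=T$.

Hence a product of words $w^*w$ reduces to $E_{TT}$. Dual Knuth moves connect all tableaux of one shape, so we obtain all matrix units. Nakayama's lemma finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:bonding}
By the lemma, $D_i$ and $D_i^*$ are mutually inverse between their two coordinate subspaces in any asymptotic $W$-graph. Mutually inverse nonnegative matrices are monomial. So \emph{every $W$-graph with nonnegative real weights satisfies the bonding rule}. Next, if $i\in\tau(x)\setminus\tau(y)$ and $j\in\tau(y)\setminus\tau(x)$ are not adjacent, expanding $[b_i,b_j]=0$ gives $\mu(x,y)=0$. So in a $W$-graph with the bonding rule, our simple edges are the usual ones: the pairs with $\mu(x,y)\mu(y,x)\ne0$.
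\end{rmk}

For a composition $\eta$ of $n$, let $M_\eta$ be the subspace of a module $M$ on which $T_i=-q^{-1}$ for every $0<i<n$ that is not a partial sum of $\eta$. The dimension of $(S_\lambda)_\eta$ is the Kostka number $K_{\lambda^t,\eta}$. This number counts the standard tableaux that have all these $i$ as descents.

Fix $k$. Let $B=T_\sigma$ and $B^*=T_{\sigma^{-1}}$, where $\sigma$ is the shortest permutation carrying $\{1,\dots,k\}$ to $\{n-k+1,\dots,n\}$. If $\eta=(\eta',\eta'')$ with $|\eta'|=k$, then $B$ maps $M_\eta$ onto $M_{\eta^\circ}$, where $\eta^\circ=(\eta'',\eta')$.

\begin{lemma}\label{lem:cross}
Suppose that $(S_\lambda)_\eta$ is a line, lying in the $S_\nu\otimes S_{\nu'}$-isotypic part for $H_k^f\otimes H_{n-k}^f$. Put $\gamma=\cont(\lambda)-\cont(\nu)-\cont(\nu')$. Then
\[
q^\gamma B^{-1}:(\cL_\lambda)_{\eta^\circ}\to(\cL_\lambda)_\eta
\qquad\text{and}\qquad
q^\gamma (B^*)^{-1}:(\cL_\lambda)_\eta\to(\cL_\lambda)_{\eta^\circ}
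\]
are mutually inverse isomorphisms. They reduce to $\epsilon w$ and $\epsilon w^*$, where $\epsilon=\pm1$ and $w$ is a word giving a matrix unit. The same holds for $q$-eigenspaces in place of $(-q^{-1})$-eigenspaces.
\end{lemma}
\begin{proof}
Take a nonzero symmetric form on $S_\lambda$, defined over $\mathbb R((q))$, for which the $T_i$ are self-adjoint. The dual lattice of $\cL_\lambda$ is $\Lambda_n^f$-stable, so it is a multiple of $\cL_\lambda$ by Lemma \ref{lem:finite}. We may therefore take the form to be unimodular. Modulo $q$, reversal of words is adjunction, so after scaling the tableaux are orthonormal modulo $q$.

The element $B^*B$ is the full twist divided by the full twists of the two factors. It therefore acts on our line by $q^{2\gamma}$. Hence $q^{-\gamma}B$ is a real isometry between the two lines, with inverse $q^{-\gamma}B^*$, and it preserves primitive vectors. Each of the two lines reduces to the span of a single tableau.
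\end{proof}

\section{Kirillov--Reshetikhin dual equivalence graphs}\label{sec:kr}

\subsection{The graphs}
Let $\bR=(R_1,\dots,R_m)$, where $R_j$ has $r_j$ rows and $s_j$ columns and there are $n$ cells in all. Arrange the rectangles from southwest to northeast as a disconnected skew shape. We consider its standard tableaux. Promotion $\partial$ removes the entry $1$, slides within its rectangle, subtracts $1$ from every entry, and puts $n$ in the vacated corner. We have $\partial^n=1$ \cite{Hai}.

The vertices of $G_\bR$ are these tableaux. The label $\tau(T)\subseteq\Z/n$ extends the descent set by the rule $\tau(\partial T)=\tau(T)-1$. The edges are the dual Knuth moves and their images under powers of $\partial$. Proposition \ref{prop:krmod} shows that these rules are consistent. This is the graph of \cite{MPW}.

The graph $\widetilde G_\bR$ has vertices $(T,d)$ with $d\in\Z^m$. Dual Knuth moves do not change $d$. Promotion adds $1$ to $d_j$ if the entry $1$ lies in $R_j$. Edges are again the images of dual Knuth moves under powers of $\partial$. For a component $C$ of $G_\bR$, let $\widetilde C$ be a component of $\widetilde G_\bR$ above it.

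A \emph{move} is a dual Knuth move or $\partial^{\pm1}$. The \emph{degree} of a sequence of moves is the change it makes in $d$. Let $Q_\bR\subseteq\Z^m$ consist of the vectors that are constant on equal rectangles.

\begin{ex}\label{ex:wild}
Let $\bR=((1,1),(2))$, so that $n=4$. The vertices of $G_\bR$ are labelled by the $2$-subsets of $\Z/4$. Each of $\{0,2\}$ and $\{1,3\}$ is joined to the four remaining vertices. The restriction to any maximal parabolic subgroup is a union of two paths. So every covering of $G_\bR$ satisfies Assaf's axioms in every such restriction. The fundamental group of $G_\bR$ is free of rank $3$, whereas $Q^0_\bR\cong\Z$. By Theorem \ref{thm:main}, most of these coverings occur in no $W$-graph.
\end{ex}

\subsection{Deleting a column}
Call two tableaux \emph{indistinguishable} if the same sequences of moves apply to both and always lead to equal descent sets. Here a dual Knuth move is specified by the letter $D_i$ or $D_i^*$ that performs it. Part (a) below also follows from \cite{MPW}. Its proof is a form of cyclage, as in \cite{Shi}.

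\begin{lemma}\label{lem:conn}
\begin{enumerate}
\item[(a)] Any two vertices of $G_\bR$ are connected by moves.
\item[(b)] Let $T\in G_\bR$ and $U\in G_{\bR'}$ be indistinguishable. Then $\bR'$ is a permutation of $\bR$. If $\bR'=\bR$, then $T=U$.
\item[(c)] Every element of $Q_\bR$ is the degree of a closed sequence of moves.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $T$ \emph{$k$-initial} if $1,\dots,k-1$ are descents. The entries $1,\dots,k$ then fill the top $k_j$ cells of the first column of each $R_j$. Thus $k\leqslant N:=\sum r_j$.

Suppose that $k<n$ and that $k$ is not a descent. A fixed sequence of dual Knuth moves on $1,\dots,k+1$ makes $2,\dots,k$ descents. It puts $1$ in the cell on the nearest diagonal below that of $k+1$, among the cells holding $1,\dots,k$. Applying $\partial$ now gives a $k$-initial tableau $\partial'T$. Let $k+1$ lie in $R_j$. There are two cases.
\begin{itemize}
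\item It lies in cell $(1,2)$. Then all $k_l$ are unchanged, and $\partial'$ acts on the entries greater than $k$ by promotion. This slide starts at $(1,2)$ and avoids the first column.
\item It lies in cell $(k_j+1,1)$. Then $k_j$ increases by one and some $k_l$ with $l<j$ decreases by one.
\end{itemize}

In a class of tableaux connected by moves, choose a $k$-initial tableau with $k$ maximal and, subject to that, $\sum jk_j$ maximal. If $k=n$, then $k=N$. Otherwise $\partial'$ can be iterated forever, always in the first case. If $k_j<r_j$ for some $j$, the entry in cell $(k_j+1,1)$ of $R_j$ drops by one at each step. It eventually equals $k+1$, which is impossible. So again $k=N$.

Let $\bR^-$ be obtained by deleting a column from each rectangle and discarding empty rectangles. The $N$-initial tableaux correspond to the tableaux of shape $\bR^-$. Dual Knuth moves on the entries greater than $N$ correspond to dual Knuth moves, and $\partial'$ corresponds to $\partial$, with the same degree. Part (a) follows by induction on $n$.

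For (b), the number $N$ is the same for both graphs, and we may assume that $T$ and $U$ are $N$-initial. By induction, $\bR$ and $\bR'$ have the same rectangles of width at least $2$, and $T=U$ if $\bR=\bR'$. Transposing the skew shapes shows that they have the same rectangles of height at least $2$. Counting cells accounts for the single boxes.

For (c), the degrees of closed sequences form a group, which by (a) does not depend on the base point. By induction it contains the indicator vector of each type of rectangle of width at least $2$. By transposition the same holds for height at least $2$. Finally, $\partial^n$ has degree $(r_js_j)_j$, which supplies the indicator vector of the single boxes.
\end{proof}

\subsection{Rectangular modules}
From now on $K$ is an algebraically closed extension of $\C((q))$, with a valuation $\val:K^\times\to\mathbb R$ extending the $q$-adic one. Its valuation ring is $O$, with maximal ideal $\fm$. Unless stated otherwise, modules are finite-dimensional over $K$. A module is \emph{bounded} if it has a $\Lambda_n$-stable $O$-lattice $\cL$. We call $\cL/\fm\cL$ its \emph{reduction}.

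The Bernstein elements are $X_i=T_i^{-1}\cdots T_{n-1}^{-1}\,\pi\,T_1\cdots T_{i-1}$. They commute, and in the notation of Lemma \ref{lem:cross}
\begin{equation}\label{eq:X}
X_1\cdots X_k=B^{-1}\pi^k,\qquad X_1\cdots X_n=\pi^n .
\end{equation}
For a rectangle $R$ with $r$ rows and $s$ columns and for $z\in K^\times$, let $S_R(z)$ be the module $S_R$ with $X_1$ acting by $zq^{r-s}$. On a seminormal vector, $X_i$ acts by $zq^{r-s+2c}$, where $c$ is the content of the cell holding $i$. The element $\pi^{rs}$ acts by $z^{rs}$.

The product $M'\times M''$ is induced from $H_k\otimes H_{n-k}$. It is a direct sum of copies of $M'\otimes M''$, indexed by the colourings of $1,\dots,n$ in which $k$ entries have colour $1$ and the rest have colour $2$. If $i$ and $i+1$ have the same colour, then $T_i$ acts through the corresponding factor. Otherwise $T_i$ exchanges the two colours, and adds $q-q^{-1}$ times the original vector if the colours were decreasing. The element $\pi$ rotates the colouring and applies the $\pi$ of the factor containing the entry $1$. This last rule follows from $\pi=T_{n-1}\cdots T_1X_1=X_nT_{n-1}^{-1}\cdots T_1^{-1}$. We write
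\[
S_\bR(z)=S_{R_1}(z_1)\times\dots\times S_{R_m}(z_m).
\]

\begin{prop}\label{prop:krmod}
Products of bounded modules are bounded. If all $z_j$ are units, the reduction of $S_\bR(z)$ has the vertices of $G_\bR$ as a basis, with the following action. The letters $p_i,e_i$ are the projections given by $\tau$. The $D_i,D_i^*$ with $1\leqslant i\leqslant n-2$ are the dual Knuth moves. If the entry $1$ of $T$ lies in $R_j$, then $\pi T=t_j\,\partial T$. Here $t_j$ is the residue of $z_j$ times a root of unity depending only on $R_j$.
\end{prop}
\begin{proof}
Given stable lattices in $M'$ and $M''$, take the sum of their tensor products over all colourings. It is stable under $\pi^{\pm1}$. If $i,i+1$ have different colours, then $b_i$ is integral and acts modulo $q$ by $1$ or $0$, according as the colours increase or decrease. So $b_i$ and $b_{i+1}$ commute modulo $q$ unless three consecutive colours agree. In that case $c_i$ acts through one factor. Conjugation by $\pi$ handles the remaining generators, so the lattice is stable.

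Next let $m=1$. The module $S_R$ is simple over both $\langle T_2,\dots,T_{n-1}\rangle$ and $\langle T_1,\dots,T_{n-2}\rangle$. By Lemma \ref{lem:finite}, $\pi$ carries $\cL_R$ to a multiple of itself. Since $\pi^n=z^n$, it preserves $\cL_R$. Its reduction intertwines two simple modules. So does $\partial$, because slides preserve descents and commute with dual Knuth moves \cite{Hai}. By Schur's lemma $\pi$ reduces to $t\partial$, and $t^n$ is the residue of $z^n$. (This is a form of a result of Rhoades \cite{Rho}.)

For general $m$, it remains to read off $D_i$ and $D_i^*$ from $T_i+T_{i+1}$. If $i,i+1,i+2$ have one colour, we get the moves of that factor. Otherwise the only contributions are exchanges of two consecutive entries of different colours that reverse the descent status of both $i$ and $i+1$. These are the dual Knuth moves, and they have coefficient $1$.
\end{proof}

The same construction works with the $t_j$ as indeterminates. For any subgroup $\Pi\leqslant\Z^m$ we may then impose $t^d=1$ for $d\in\Pi$. The result is an asymptotic $W$-graph with the bonding rule, whose graph of simple edges is $\widetilde G_\bR/\Pi$.

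\begin{cor}\label{cor:deck}
The covering $\widetilde C\to C$ is regular, with deck group $Q^0_\bR$.
\end{cor}
\begin{proof}
Let a word $w$ fix $T$ and have degree $d$. By Lemma \ref{lem:conn}(b), some product $\varepsilon_T$ of words $u^*u$ projects onto $T$. The trace of $w\varepsilon_T$ on the reduction is $t^d$. Traces on a product do not depend on the order of the factors, so $d\in Q_\bR$. By Lemma \ref{lem:conn}(c), all of $Q_\bR$ occurs. A sequence of moves of degree $d$ equals a path of edges followed by $\partial^{\sum d_j}$, and edges preserve $\sum d_j$. So the closed paths of edges have exactly the degrees in $Q^0_\bR$.
\end{proof}

\section{Bounded modules}\label{sec:bounded}

\subsection{Background}
A module is bounded if and only if every $h\in\Lambda_n$ has trace in $O$. Indeed, this condition makes all eigenvalues integral, and then the image of $O\Lambda_n$ is a finite $O$-module by Shirshov's theorem \cite{Row}. Composition factors of bounded modules are bounded. The composition factors of a reduction are determined by the traces modulo $\fm$.

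Let $\cR$ be the Grothendieck ring of all the $H_n$ under $\times$. Write $[r,s;z]$ for the class of $S_R(z)$, where $R$ has $r$ rows and $s$ columns, and set $[0,s;z]=[r,0;z]=1$. Put $h_s(z)=[1,s;z]$, with $h_s=0$ for $s<0$. A \emph{line} is a coset of $q^{2\Z}$ in $K^\times$. A module lies on a line if all eigenvalues of the $X_i$ do.

We use the following known facts. They are often stated for $p$-adic groups. The ring $\cR$, with its basis of simple classes, has the same description over every algebraically closed field of characteristic zero when $q$ is not a root of unity \cite{Ari}.

\begin{enumerate}
\item[(F1)] \cite{Zel} The ring $\cR$ is the polynomial ring over $\Z$ in the $h_s(z)$, $s\geqslant1$. The simple modules are exactly the products of simple modules on distinct lines.
\item[(F2)] \cite{LM} We have Tadi\'c's formula $[r,s;z]=\det\bigl(h_{s-i+j}(zq^{r+1-i-j})\bigr)_{1\leqslant i,j\leqslant r}$. By Dodgson condensation,
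\begin{equation}\label{eq:T}
[r,s;zq]\,[r,s;zq^{-1}]=[r+1,s;z]\,[r-1,s;z]+[r,s+1;z]\,[r,s-1;z].
\end{equation}
\item[(F3)] \cite{MW,Tad14} The module $S_\bR(z)$ is simple unless $z_j/z_l=q^e$ for some $j,l$ and some integer $e\geqslant|r_j-r_l|+|s_j-s_l|+2$.
\item[(F4)] \cite{BZ,Zel} Let $M^{(k)}$ be the joint $(-q^{-1})$-eigenspace of $T_{n-k+1},\dots,T_{n-1}$. It is an $H_{n-k}$-module through $X_1,\dots,X_{n-k}$. The module $S_\bR(z)^{(k)}$ has a filtration with factors $\prod_jS_{R_j}(z_j)^{(k_j)}$, where $\sum k_j=k$ and $k_j\leqslant r_j$. The $j$-th term is obtained by removing the bottom $k_j$ cells of the last column of $R_j$. On each factor, $X_{n-k+1}\cdots X_n$ acts by the product of the eigenvalues attached to the removed cells. The analogous statements hold for the first $k$ entries and the tops of the first columns, and for $q$-eigenspaces and rows.
\item[(F5)] \cite{Tad86} Work over $\C$, with $q>0$ and $q^{-2}$ a prime power. Consider a product of modules $S_R(z)$ and of pairs $S_R(zq^\theta)\times S_R(zq^{-\theta})$, always with $|z|=1$ and $-1<\theta<1$. It has a positive definite Hermitian form for which the $T_i$ are self-adjoint and $\pi$ is unitary.
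\end{enumerate}

Call $a\in\mathbb R^m$ \emph{balanced} if $\sum_{j:R_j=R}a_j=0$ for every rectangle $R$. Let $P_\bR$ be the polytope of balanced vectors in $[-1,1]^m$.

\begin{prop}\label{prop:stein}
For $h\in\Lambda_n$, write the trace of $h$ on $S_\bR(z)$ as a Laurent polynomial $\sum_d\gamma_dz^d$ with $\gamma_d\in\C((q))$. Then $\val\gamma_d+\langle d,a\rangle\geqslant0$ for all $d$ and all $a\in P_\bR$. In particular, $S_\bR(z)$ is bounded if $\val z\in P_\bR$.
\end{prop}
\begin{proof}
We may assume that $h$ is a product of generators, so that the $\gamma_d$ are rational functions of $q$. In a module as in (F5), the $b_i$ are orthogonal projections. On the two-dimensional simple $H_3^f$-module, the images of $b_1$ and $b_2$ meet at an angle with cosine $\delta^{-1}$. Hence $\|c_i\|\leqslant1$, and $|\tr h|$ is at most the dimension.

By convexity it suffices to treat $a=\theta a^0$, where $0<\theta<1$ and $a^0$ is a vertex of $P_\bR$. The nonzero coordinates of $a^0$ can be matched in pairs $(1,-1)$ on equal rectangles. Put $z_j=\omega_jq^{a_j}$, with $\omega_j\overline{\omega_l}=1$ for matched indices and $|\omega_j|=1$ for the others. For fixed $\omega$, (F5) applies to all small $q$ of the allowed form. So the trace stays bounded as $q\to0$ through these values. These $\omega$ are Zariski dense in $(\C^\times)^m$. Therefore no negative power of $q$ occurs in $\sum\gamma_dq^{\langle d,a\rangle}\omega^d$.
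\end{proof}

\subsection{Derivatives}
Call a bounded module \emph{reversible} if $ww^*w=w$ holds on each composition factor of its reduction, for every word $w$. In such a reduction,
\begin{equation}\label{eq:rev}
\text{the nonzero eigenvalues of $w^*$ are the inverses of those of $w$.}
\end{equation}
To see this, work in one composition factor and let $w\xi=\alpha\xi$ with $\alpha\ne0$ and $\xi\ne0$. Then $w^k(w^*)^k\xi=\xi$ for all $k$. If $F$ is the Fitting projection onto the part where $w$ is invertible, this gives $F(w^*)^k\xi=\alpha^{-k}\xi$. So the characteristic polynomial of $w^*$ vanishes at $\alpha^{-1}$. The converse follows by symmetry.

\begin{lemma}\label{lem:der}
Let $\bR^-$ be obtained by deleting a column from each rectangle, or a row from each rectangle. Discard the empty rectangles and their parameters. If $S_\bR(z)$ is bounded, so is $S_{\bR^-}(z)$. The same holds for reversibility.
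\end{lemma}
\begin{proof}
Consider columns. Put $M=S_\bR(z)$, $N=\sum r_j$ and $k=n-N$, and assume $k>0$. Let $H_k$ act on $M^{(N)}$ through $qX_1,\dots,qX_k$. By (F4), this module is $S_{\bR^-}(z)$. Its rotation element acts by
\[
\pi^-=q\,T_k^{-1}\cdots T_{n-1}^{-1}\,\pi .
\]
Since $M^{(N+1)}=0$, the space $\pi M^{(N)}$ is isotypic of shape $(2,1^{N-1})$ for $\langle T_k,\dots,T_{n-1}\rangle$. Lemma \ref{lem:cross} applies to this subalgebra with $\eta=(1,N)$ and $\gamma=1$.

So if $\cL$ is a stable lattice in $M$, then $\pi^-$ is an automorphism of $\cL\cap M^{(N)}$. It reduces to $\epsilon w\pi$ for a word $w$, and its inverse reduces to $\epsilon\pi^{-1}w^*$. The lattice $\cL\cap M^{(N)}$ is also stable under $\Lambda_k^f$, and hence under $\Lambda_k$.

Its reduction is the image of the projection $e_{k+1}\cdots e_{n-1}$ in $\cL/\fm\cL$. Up to sign, each word for $\Lambda_k$ acts there as a word for $\Lambda_n$, compatibly with reversal. Applying this projection to a composition series shows that reversibility is inherited. For rows, use $q$-eigenspaces, the shape $(N,1)$ with $N=\sum s_j$, and $\gamma=-1$.
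\end{proof}

\begin{lemma}\label{lem:bal}
If $S_\bR(z)$ is bounded, then $\val z$ is balanced.
\end{lemma}
\begin{proof}
Delete $u$ rows and $v$ columns by Lemma \ref{lem:der}. The scalar by which the central power of $\pi$ acts on the result must be a unit. Hence
\[
\sum_j\max(r_j-u,0)\max(s_j-v,0)\,\val z_j=0\qquad\text{for all }u,v\geqslant0.
\]
Take second differences in $u$ and in $v$.
\end{proof}

\subsection{Classification}
Fix $z,z'\in K^\times$ with $z'/z=q^{\pm1}$. Put $u_{r,s}=[r,s;z]$ when $r+s$ is even and $u_{r,s}=[r,s;z']$ when $r+s$ is odd. These classes lie on the line $\ell=zq^{2\Z}$. Put
\[
\beta_{r,s}=u_{r+1,s}u_{r-1,s}+u_{r,s+1}u_{r,s-1}.
\]
We also write $u_R$ and $\beta_R$ for the corresponding rectangle $R$.

\begin{lemma}\label{lem:laurent}
The $u_R$ are algebraically independent, and every class $f$ on $\ell$ is a Laurent polynomial in them over $\Z$. Write $f=\sum_df_du^d$, where the $u^d$ are Laurent monomials in the variables of one parity and the $f_d$ involve only the other parity. Then $f_d$ is divisible, as a Laurent polynomial, by $\prod_{d_R<0}\beta_R^{-d_R}$.
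\end{lemma}
\begin{proof}
The diagonal of the determinant for $u_{r,s}$ consists of the diagonal for $u_{r-1,s}$ and one new generator $g_{r,s}$ at an end. For fixed $s$ the two ends alternate. So the $g_{r,s}$ run through all the generators $h_s$ on $\ell$, each once. The entries at distance $t>0$ from the diagonal are constants or form the diagonal for $u_{r-t,s\pm t}$. Hence
\[
u_{r,s}=g_{r,s}\,u_{r-1,s}+(\text{a polynomial in the }g_{r',s'}\text{ with }r'<r).
\]
The first assertion follows by induction on $r$.

By \eqref{eq:T}, replacing each $u_R$ of the chosen parity by $u'_R=\beta_R/u_R$ gives another family of the same kind. So $f=\sum_d f_d\beta^d(u')^{-d}$ is a Laurent polynomial in that family, and each $f_d\beta^d$ is a Laurent polynomial. The $\beta_R$ are irreducible and pairwise nonassociate, which gives the divisibility.
\end{proof}

\begin{prop}\label{prop:class}
Every bounded simple module is isomorphic to some $S_\bR(z)$ with $\val z\in P_\bR$.
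\end{prop}
\begin{proof}
Let $L=\prod_\ell L_\ell$ be such a module, factored along lines. For each line $\ell$ that occurs and each rectangle $R$, there is a unique $z_{R,\ell}$ with $-1<\val z_{R,\ell}\leqslant1$ such that $S_R(z_{R,\ell})$ lies on $\ell$. For fixed $\ell$, these classes form a family $u_R$ as in Lemma \ref{lem:laurent}. By (F3), every monomial in the variables of these families is a simple class.

Choose a monomial $\sigma$ such that $[L]\sigma$ is a polynomial in these variables. Form $\sigma'$ by replacing each parameter $z$ of $\sigma$ by $c/z$. Here $c\in\C^\times$ is chosen so that $\sigma'$ avoids the lines of $L$. Then $\sigma'$ is simple by (F3), and $\sigma\sigma'$ is bounded by Proposition \ref{prop:stein}. So $[L]\sigma\sigma'$ is bounded.

Each monomial of $[L]\sigma$, multiplied by $\sigma'$, is the class of a composition factor of this product. Its parameters are therefore balanced, by Lemma \ref{lem:bal}. We may vary the monomial taken from one $[L_\ell]$ while fixing the others. It follows that \emph{if $\val z_{R,\ell}\neq0$, then $u_R$ has the same exponent in all monomials of $[L_\ell]$}.

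If no $z_{R,\ell}$ has valuation zero, then $[L_\ell]$ has a single term. Its exponents are nonnegative by Lemma \ref{lem:laurent}, because no $\beta_R$ divides a monomial.

Otherwise the variables of one parity, say $x_R$, have valuation $0$, and the others, say $y_R$, have valuation $1$. Then $[L_\ell]=y^gf(x)$ for a Laurent polynomial $f$. Lemma \ref{lem:laurent} for the first parity shows that $f$ is a polynomial. For the second parity it shows that $\prod_{g_R<0}\beta_R^{-g_R}$ divides $f$. Put $y'_R=\beta_R/y_R$, which is a rectangular class with parameter of valuation $-1$. We obtain
\[
[L_\ell]=\prod_{g_R>0}y_R^{g_R}\prod_{g_R<0}(y_R')^{-g_R}\cdot f_1(x)
\]
with $f_1$ a polynomial. Each monomial on the right is a simple class by (F3).

In both cases $[L_\ell]$ is an integer combination of simple products of rectangular modules with valuations in $[-1,1]$. Being simple, it equals one of them. The parameters of $L$ are balanced by Lemma \ref{lem:bal}.
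\end{proof}

\section{Main theorem}\label{sec:main}

Two obstacles remain. At the boundary of $P_\bR$, the reduction of $S_\bR(z)$ need not be given by a graph. Also, our $W$-graph may be infinite. We deal with the boundary first.

\begin{lemma}\label{lem:boundary}
Let $S_\bR(z)$ be reversible, with $\val z\in P_\bR$. If $\val z_j=\pm1$, then there is an $l$ with $R_l=R_j$ and $z_j/z_l\in q^{\pm2}(1+\fm)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:der} we may delete $r_j-1$ rows and $s_j-1$ columns. The rectangles that become single boxes are exactly those equal to $R_j$. So assume that $R_j$ is a box.

Put $M=S_\bR(z)$ and $N_t=\sum_{s_i\geqslant t}r_i$. By balance there are at least two boxes, so $N_1-N_2\geqslant2$. Set
\[
\eta'=(N_2+1,N_3,N_4,\dots),\qquad \eta=(\eta',N_1-1),\qquad k=|\eta'|=n-N_1+1 .
\]
Every shape occurring in $M$ has conjugate dominated by $(N_1,N_2,\dots)$. So only two shapes can contribute to $M_\eta$. They are $\lambda$, with columns $(N_1,N_2,\dots)$, and $\lambda^+$, with columns $(N_1-1,\eta')$. Both $(S_\lambda)_\eta$ and $(S_{\lambda^+})_\eta$ are lines. By the Pieri rule, both have type $S_\nu\otimes S_{(1^{N_1-1})}$ with $\nu^t=\eta'$. The exponent $\gamma$ of Lemma \ref{lem:cross} equals $k$ for $\lambda^+$, and equals $k-(N_1-N_2)<k$ for $\lambda$.

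Using \eqref{eq:X}, consider the operators
\begin{align*}
\Phi&=q^k(X_{k+1}\cdots X_n)^{-1}=q^kB^{-1}\pi^{k-n}&&\text{on }M_\eta,\\
\Psi&=q^kX_1\cdots X_{n-k}=q^k(B^*)^{-1}\pi^{n-k}&&\text{on }M_{\eta^\circ}.
\end{align*}
By Lemma \ref{lem:finite}, a stable lattice in $M$ is a direct sum of copies of cell lattices, with scalars extended to $O$. By Lemma \ref{lem:cross}, the operators $\Phi$ and $\Psi$ are integral, and the shape $\lambda$ contributes nothing modulo $\fm$. They reduce to $\epsilon w\pi^{k-n}$ and $\epsilon w^*\pi^{n-k}$, where $w$ gives a matrix unit for $\lambda^+$.

The images of these two words lie in the reductions of $M_\eta$ and $M_{\eta^\circ}$ respectively. The second has the same nonzero eigenvalues as $\pi^{n-k}w^*$, the reverse of the first. By \eqref{eq:rev}, the residues of the unit eigenvalues of $\Psi$ are the inverses of those of $\Phi$.

We now compute these eigenvalues by (F4). Removing $N_1-1$ cells means removing a full column from every rectangle, except for one cell of one $R_i$. Put $A=\prod z_i^{r_i}$, which is a unit by balance. The last column of $R_i$ has eigenvalue product $z_i^{r_i}q^{r_i(s_i-1)}$, and its top cell has eigenvalue $z_iq^{r_i+s_i-2}$. For the first column and its bottom cell the exponents of $q$ change sign. So the eigenvalues of $\Phi$ and $\Psi$ are among
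\[
A^{-1}z_i\,q^{r_i+s_i-1}\qquad\text{and}\qquad A\,z_i^{-1}q^{r_i+s_i-1},
\]
respectively. If $R_i$ is not a box, these lie in $\fm$. If $R_i$ is a box, both occur, since the corresponding factor in (F4) contains the shape $\nu$.

Hence the residues of $qz_i$, over boxes with $\val z_i=-1$, form the same set as the residues of $q^{-1}z_i$, over boxes with $\val z_i=1$.
\end{proof}

\begin{prop}\label{prop:red}
Let $L$ be reversible. Every composition factor of its reduction occurs in the reduction of some $S_\bR(z)$ in which all $z_j$ are units.
\end{prop}
\begin{proof}
By Proposition \ref{prop:class} we may assume that $L=S_\bR(z)$ with $a=\val z\in P_\bR$. We use induction on the number of $j$ with $|a_j|=1$.

Suppose that there is such a $j$, and take $l$ as in Lemma \ref{lem:boundary}. Every term $\gamma_dz^d$ in Proposition \ref{prop:stein} lies in $O$. So multiplying $z_l$ by an element of $1+\fm$ does not change any trace modulo $\fm$. We may thus assume that $\{z_j,z_l\}=\{cq,cq^{-1}\}$ for a unit $c$. By \eqref{eq:T}, the class of $L$ is then a sum of two products with fewer parameters of valuation $\pm1$. Both are reversible, so induction applies.

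If there is no such $j$, then $a$ and $0$ both lie in the relative interior of $P_\bR$. The affine function $\val\gamma_d+\langle d,\cdot\,\rangle$ is nonnegative on $P_\bR$. It is therefore either positive at both points or identically zero. In the second case $d$ is constant on equal rectangles. So the traces modulo $\fm$ depend only on the units $\prod_{R_j=R}z_j$. We can replace the $z_j$ by units with the same products.
\end{proof}

Next we pass to infinite graphs. Given an asymptotic $W$-graph, induce its module to $H_n$. The result has basis $\widehat V=\{\pi^tx:t\in\Z,\ x\in V\}$, with $\tau(\pi^tx)=\tau(x)-t$, and $\Lambda_n$ acts on the reduction $\C\widehat V$. If the bonding rule holds, then by Remark \ref{rmk:bonding} every word $w$ acts on $\widehat V$ as a partial bijection with nonzero coefficients, and $w^*$ acts as its inverse. In particular $ww^*w=w$ on $\C\widehat V$.

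\begin{lemma}\label{lem:banach}
Assume the bonding rule, and let $h\in\Lambda_n$ be non-nilpotent on $\C\widehat V$. Then for some $K$ there is a reversible module on which $h$ has a unit eigenvalue.
\end{lemma}
\begin{proof}
Give the induced module the sup norm, and let $\cB$ be the completion of the image of $H_n$ in the operator norm. Elements of $\Lambda_n$ have norm at most $1$, and $\|h^k\|=1$ for all $k$. The spectrum of an element of a nonarchimedean Banach algebra is nonempty and compact, and its radius is the spectral radius \cite[Theorem 7.1.2]{Ber}. So there are a complete valued extension $F$ of $\C((q))$ and an $\alpha\in F$ with $|\alpha|=1$ such that $h-\alpha$ is not invertible in $\cB'=\cB\,\widehat\otimes\,F$.

Say that $h-\alpha$ has no left inverse; the other case is symmetric. It lies in a maximal left ideal, which is closed. So it is noninvertible in a quotient $\cB''$ of $\cB'$ by a closed primitive ideal.

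The algebra $H_n$ is free of finite rank over the Laurent polynomials in the $X_i$, so it satisfies a multilinear polynomial identity. By continuity, so does $\cB''$. By Kaplansky's theorem \cite{Row}, $\cB''$ is a finite-dimensional simple algebra over its centre $E$. The commutative Banach algebra $E$ has a bounded homomorphism to a complete valued field \cite[Theorem 1.2.1]{Ber}. Let $K$ be the algebraic closure of that field.

Every $E$-linear endomorphism of $\cB''$ has the form $y\mapsto\sum a_iya_i'$, and so is bounded. Therefore
\[
\cB\longrightarrow\cB''\otimes_EK\cong\operatorname{Mat}_d(K)
\]
is bounded. This defines a bounded module on which $h$ has the eigenvalue $\alpha$.

The elements of $\Lambda_n$ that vanish on $\C\widehat V$ form an ideal, and they have norm at most $|q|$. Their eigenvalues on our module lie in $\fm$. So this ideal acts nilpotently on the reduction, and hence by zero on each composition factor. It contains every $ww^*w-w$, so the module is reversible.
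\end{proof}

Fix an ordering of each multiset of rectangles. Only these ordered sequences $\bR$ are used below.

\begin{thm}\label{thm:main}
Let $n\geqslant3$. Consider an asymptotic $W$-graph of type $\widetilde A_{n-1}$, finite or infinite, that satisfies the bonding rule; for instance, any $W$-graph with nonnegative real weights. Each of its molecules is isomorphic, as a $\tau$-labelled graph, to $\widetilde C/\Pi$ for a unique sequence $\bR$ of rectangles of total size $n$, a unique component $C$ of $G_\bR$, and a unique subgroup $\Pi\leqslant Q^0_\bR$.

Conversely, every $\widetilde C/\Pi$ is a molecule of an asymptotic $W$-graph satisfying the bonding rule.
\end{thm}
\begin{proof}
The converse was shown after Proposition \ref{prop:krmod}.

Let $I\subseteq\Lambda_n$ consist of the elements that act by zero on $\C\widetilde G_\bR$ for all $\bR$. They also act by zero on the reductions in Proposition \ref{prop:krmod}, which are specializations of these modules. By Proposition \ref{prop:red}, they have no unit eigenvalue on any reversible module. So by Lemma \ref{lem:banach},
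\begin{equation}\label{eq:nil}
\text{every element of $I$ is nilpotent on $\C\widehat V$.}
\end{equation}

Let $G$ be the finite disjoint union of the $G_\bR$. By Lemma \ref{lem:conn}(b), for each $T\in G$ some product $\varepsilon_T$ of words $w^*w$ acts on $\bigoplus\C\widetilde G_\bR$ as the projection onto the fibre over $T$. On $\C\widehat V$ it is a coordinate projection. The elements $1-\sum\varepsilon_T$ and $\varepsilon_T\varepsilon_U$, for $T\ne U$, lie in $I$ and are diagonal on $\C\widehat V$. By \eqref{eq:nil} they vanish there. Thus each vertex $x\in\widehat V$ is fixed by exactly one $\varepsilon_T$. Call this $T$ the \emph{type} of $x$.

Let $g$ be a letter. If $g$ kills $T$, then $\varepsilon_Tg^*g\,\varepsilon_T\in I$. If $g$ takes $T$ to $U$, then $\varepsilon_T-\varepsilon_Tg^*\varepsilon_Ug\,\varepsilon_T\in I$. These elements are again diagonal, so they vanish on $\C\widehat V$. Hence taking types preserves $\tau$ and commutes with the $D_i$ and $D_i^*$. In other words, the molecule of a vertex $x$ covers the component $C$ that contains its type $T$.

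Now let $w$ be a word in the $D_i$ and $D_i^*$ that describes a closed path at $(T,0)$ in $\widetilde G_\bR$. By translation it fixes the whole fibre over $T$, so $(w-1)\varepsilon_T\in I$. On the span of the vertices of type $T$, the word $w$ is an invertible monomial matrix. It is unipotent by \eqref{eq:nil}, and so it is the identity.

Consequently $(T,0)\mapsto x$ extends to a covering map from $\widetilde C$ onto the molecule of $x$, compatible with the projections to $C$. By Corollary \ref{cor:deck}, the molecule is $\widetilde C/\Pi$ for a subgroup $\Pi\leqslant Q^0_\bR$.

The type of a vertex is determined by the labelled graph, so $\bR$ and $C$ are unique. The group $\Pi$ is the set of degrees of the closed paths in the molecule, so it is unique as well.
\end{proof}

\begin{cor}
A molecule as in Theorem \ref{thm:main} is a quotient of a Kazhdan--Lusztig molecule if and only if it has a vertex $x$ with $|\tau(x)|\leqslant1$.
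\end{cor}
\begin{proof}
Order rectangles of height one so that longer ones lie higher. If all rectangles have height one, then $G_\bR$ is the graph on tabloids. By \cite[Section 3]{CLP}, a Knuth move changes the tabloid of an affine permutation by an edge of $G_\bR$, and changes its weight vector as in $\widetilde G_\bR$, up to an overall sign. So the Kazhdan--Lusztig molecules are the graphs $\widetilde C$ for these $\bR$.

A tableau with no descent in $\{1,\dots,n-1\}$ exists exactly when all rectangles have height one. By Lemma \ref{lem:conn}(a), every component of $G_\bR$ then contains its image under some power of $\partial$.
\end{proof}

\begin{rmk}\label{rmk:limits}
In finite type $A$, Lemma \ref{lem:finite} can replace \eqref{eq:nil} in the proof of Theorem \ref{thm:main}. This recovers Chmutov's theorem for the molecules of any $W$-graph with the bonding rule. Chmutov also treats abstract molecules, which are only assumed to satisfy the local polygon rules. Our proof uses the whole Hecke algebra action, and we do not know whether those rules suffice in affine type. As in \cite{Chm}, we do not determine the edges that run in one direction only. Finally, our converse is for asymptotic $W$-graphs: we do not prove that every $\widetilde C/\Pi$ occurs in a $W$-graph with nonnegative weights.
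\end{rmk}

\end{document}
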